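\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Convergence of the expansion for the triplet spectrum throughout the
plaquette phase of the Heisenberg model for CaV$_4$O$_9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the plaquette expansion for the frustrated $S=1/2$ Heisenberg
model of CaV$_4$O$_9$ determines the exact triplet spectrum throughout the
plaquette phase. By this phase we mean the range of interplaquette couplings
over which the gap stays open and the ground state is stable against weak
perturbations. No coupling is assumed small. Every level below the continuum
depends analytically on the coupling, so that after a change of variable the
series converges geometrically until the triplet meets the continuum or the
phase ends. The spin gap is piecewise analytic. The low-temperature
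susceptibility equals that of an ideal gas of the exact quasiparticles, with a
relative error smaller than any power of $T$.
\end{abstract}

\maketitle

Much of our quantitative knowledge of frustrated two-dimensional magnets with
a spin gap comes from series expansions about decoupled clusters of spins. The
series are extrapolated to couplings of order one, on the understanding that
nothing singular happens before a phase boundary is reached. Proofs of
convergence, for the ground state \cite{KT} and for the quasiparticle
dispersion \cite{DK,Yqp}, require the coupling between clusters to be very
weak. Yarotsky reached one strongly coupled system, the
Affleck-Kennedy-Lieb-Tasaki chain, by showing that on large scales it is a
relatively bounded perturbation of a classical model. He suggested that this
property is generic \cite{Y}.

The layered compound CaV$_4$O$_9$ \cite{taniguchi} is a natural test case. Its
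spins occupy a one-fifth depleted square lattice. Gelfand {\it et al.}\
\cite{source} expanded its triplet dispersion in the model
\begin{eqnarray}
{\cal H}(\lambda)&=&\sum_{(i,j)}{\bf S}_i\cdot{\bf S}_j
+\gamma\sum_{(i,l)}{\bf S}_i\cdot{\bf S}_l\nonumber\\
&&+\lambda\Big[\sum_{(i,k)}{\bf S}_i\cdot{\bf S}_k
+\gamma\sum_{(i,m)}{\bf S}_i\cdot{\bf S}_m\Big].
\label{ham}
\end{eqnarray}
Here $(i,j)$ and $(i,l)$ are the edges and diagonals of the plaquettes,
$(i,k)$ and $(i,m)$ are first and second neighbors on different plaquettes,
$J_1=1$, and $0\le\gamma<1$. They evaluated the fifth-order series at
$\lambda=1$, $\gamma=1/2$, and compared its gap with the activation energy of
the measured susceptibility $\chi$ to obtain $J_1\approx200\,$K. They also
built the form $\chi\propto e^{-\Delta/T}$ into their high-temperature
extrapolations. Later fits to neutron data rest on a similar expansion about
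larger ``meta-plaquettes'' \cite{neutron}.

To our knowledge neither the continuation of such series nor the activated law
has been justified at these couplings. Quasi-adiabatic continuation
\cite{BMNS} shows that ground states vary smoothly along a gapped path, and it
yields analytic {\it approximations} to their expectation values \cite{HC}. A
smooth function, however, is not determined by its Taylor series. Isolated
bands are known to be well approximated by local operators \cite{haegeman},
but that does not control their dependence on the couplings. The ideal-gas
formula for $\chi$ \cite{TTW} was derived by neglecting interactions between
the excitations. For classical Potts models, analyticity of the correlation
length has recently been proved \cite{potts}.

We first make the notion of the plaquette phase precise. Regard each plaquette
as one site $x$ of an $L\times L$ torus, and let $B(x,r)$ be the square of
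sites within distance $r$ of $x$ in the maximum norm. An {\it interaction} is
a sum $\Phi=\sum\Phi_{x,r}$ of Hermitian terms acting in $B(x,r)$, for which
all the norms $\|\Phi\|_p=\sum_r(1+r)^p\sup_x\|\Phi_{x,r}\|$ are bounded
uniformly in $L$. At fixed $\gamma$ the plaquette phase is the largest
interval $0\le\lambda<\lambda^*$ with two properties.
(A) On each compact subinterval, and for all large $L$, the ground state is
nondegenerate and the gap is bounded below uniformly.
(B) For each $\lambda$ and each translation-invariant interaction $\Phi$ there
is an $s_0>0$ such that ${\cal H}+s\Phi$ has a nondegenerate ground state for
$|s|\le s_0$ and all large $L$.
Property (B) says that $\lambda$ is not on a phase boundary in the larger
space of interactions.

For the infinite system, let $\Delta$ be the spin gap and $\Delta_0\le\Delta$
the gap to excitations of any spin. At fixed wave vector ${\bf q}$ and total
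$S^z$, ``levels'' and ``continuum'' mean the discrete and the essential
spectrum. We shall prove the following for every $\lambda_1<\lambda^*$.

(1) A simple level below the continuum is jointly analytic in ${\bf q}$ and
$\lambda$. At fixed ${\bf q}$, such levels continue analytically in $\lambda$
through crossings. Suppose the branch $\Delta({\bf q})$ that starts from the
lowest plaquette triplet stays below the continuum for
$0\le\lambda\le\lambda_1$. Substitute in its plaquette series
\begin{equation}
\lambda=\lambda_1\,\frac{\ln(1-\sigma u)}{\ln(1-\sigma)},
\label{map}
\end{equation}
with $\sigma<1$ sufficiently close to 1. Then the resulting series in $u$
converges geometrically at $u=1$ to the exact energy at $\lambda_1$.

(2) The continuum with $S^z\neq0$ begins at or above $\Delta+\Delta_0$, so the
lowest magnetic excitation is always a discrete level. The spin gap is
analytic on $[0,\lambda_1]$ except at finitely many points.

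(3) For every $k$, the susceptibility per spin obeys
\begin{equation}
\chi=\frac{1+O(T^k)}{4T}\int\!\frac{d^2q}{(2\pi)^2}
\sum_j m_j^2\,e^{-\Delta_j({\bf q})/T}.
\label{chi}
\end{equation}
The sum runs over the levels $\Delta_j({\bf q})<\Delta+\Delta_0/2$ with
$S^z=m_j\ne0$.

Property (B) is used only once, to obtain the lower bound in Eq.~(\ref{peierls})
below. That bound may be taken as the hypothesis instead. Both it and (A) hold
for small $\lambda$, the former by Eq.~(\ref{lip}) and the latter by
Ref.~\cite{Y}. Throughout, $C$ denotes constants independent of $L$.

We need two known consequences of Lieb-Robinson bounds \cite{BMNS,NSY}. First,
under (A) there is a unitary $U(\lambda)$, generated by a $\lambda$-dependent
interaction with the symmetries of ${\cal H}$, which takes the product
$|0\rangle$ of plaquette ground states to the ground state at $\lambda$.
Second, if a unitary $U$ is generated in bounded time by an interaction $D$,
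then $U^\dagger\Phi U$ is an interaction whose terms are attached to the same
sites $x$ as those of $\Phi$. For each $p$ there is a $p'$ with
$\|U^\dagger\Phi U\|_p\le C\|\Phi\|_{p'}$ and
$\|[D,\Phi]\|_p\le C\|D\|_{p'}\|\Phi\|_{p'}$. In both statements the terms of
radius $r$ are computed from the dynamics inside $B(x,r)$, so those with
$r<L/4$ do not depend on $L$.

We begin by passing to a frame in which $|0\rangle$ is the exact ground state.
A configuration is the set of plaquettes that are not in their ground state.
Let $N_B$ count the excited plaquettes in $B$, let $N$ be their total number,
and let $Q_B$ project on $N_B\ge1$. A Hermitian operator $g$ that acts in $B$
and annihilates $|0\rangle$ satisfies $g=Q_BgQ_B$, and therefore
\begin{equation}
\pm g\le\|g\|\,N_B .
\label{rel}
\end{equation}
Let $\Pi_{y,r}$ project on the configurations that contain $y$ and whose most
distant site from $y$ lies at distance $r$. Note that $\sum\Pi_{y,r}=N$. For
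Hermitian $O$ put $|y,r\rangle=\Pi_{y,r}N^{-1}O|0\rangle$, with $N^{-1}$ set to
zero on $|0\rangle$, and define
\begin{equation}
{\cal V}O=\langle0|O|0\rangle+\sum_{y,r}\big(|y,r\rangle\langle0|+{\rm H.c.}\big),
\end{equation}
where each dyad acts only in $B(y,r)$. The map ${\cal V}$ is real linear, and
$(1-{\cal V})O$ annihilates $|0\rangle$. If $O$ acts in $B(x,r)$, then
${\cal V}O$ acts in $B(x,3r)$ and has norm at most $C(1+r)^3\|O\|$. Applying
Eq.~(\ref{rel}) term by term, as in Ref.~\cite{BH}, gives
\begin{equation}
\pm(1-{\cal V})\Phi\le C\|\Phi\|_5\,N .
\label{relphi}
\end{equation}

Let $E_0$ be the ground-state energy. Since
$U^\dagger{\cal H}U|0\rangle=E_0|0\rangle$, the dressed Hamiltonian
\begin{equation}
\tilde H=U^\dagger{\cal H}U-E_0=(1-{\cal V})U^\dagger{\cal H}U=\sum g_{x,r}
\end{equation}
is an interaction whose terms all annihilate $|0\rangle$. Now apply (B) to
$\Phi=UNU^\dagger$. The vector $|0\rangle$ is an eigenvector of $\tilde H-sN$
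with eigenvalue zero for every $s$. It can cease to be the ground state only
by a crossing, which (B) forbids for $s\le s_0$. With $c=s_0$ we obtain
\begin{equation}
cN\le\tilde H\le CN .
\label{peierls}
\end{equation}
The $\lambda$ derivative of $U^\dagger{\cal H}U$ is also an interaction, so
Eq.~(\ref{relphi}) gives
\begin{equation}
\pm[\tilde H(\lambda)-\tilde H(\lambda')]\le C|\lambda-\lambda'|\,N .
\label{lip}
\end{equation}

The tails of $\tilde H$ decay too slowly for a cluster expansion. We therefore
replace $U$, at a fixed $\lambda_0<\lambda^*$, by a circuit of strictly finite
range, in the spirit of Ref.~\cite{HHKL}. Divide the lattice into
$\ell\times\ell$ squares of four colors, with period $2\ell$. Separate the
terms of the generator attached to the first color, pass to the interaction
picture for the rest, and repeat. This gives $U=U_1U_2U_3U_4$, where the
generator of $U_i$ is attached to color $i$ and has norms bounded
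independently of $\ell$. Dropping its terms with $r\ge\ell/2$ gives a product
$W_i$ of unitaries on disjoint squares. Put $W=W_1W_2W_3W_4$.

The dropped terms are $O(\ell^{-k})$ in every norm, for every $k$. By
Duhamel's formula the same holds for the interaction
$W^\dagger{\cal H}W-U^\dagger{\cal H}U$. Write
\begin{equation}
W^\dagger{\cal H}W=K+V+{\rm const},\quad K=(1-{\cal V})W^\dagger{\cal H}W .
\end{equation}
Here $K=\sum k_x$, where $k_x$ annihilates $|0\rangle$, has range
$\rho=O(\ell)$, and has norm $O(\ell^3)$. Equations (\ref{relphi}) and
(\ref{peierls}) give $K\ge3cN/4$ for large $\ell$. The operator $V$ is built
from the vectors $|y,r\rangle$ of $W^\dagger{\cal H}W$, which vanish beyond
$r=O(\ell)$. They coincide with those of
$W^\dagger{\cal H}W-U^\dagger{\cal H}U$. Hence $V$ is a sum of terms of range
$O(\ell)$ whose norms are smaller than any power of $1/\ell$.

The positivity of $K$ can be made local. Let $\Gamma$ be a square of side
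$R_0$, let $K_\Gamma=\sum_{x\in\Gamma}k_x$, and let $\partial\Gamma$ be the
sites within distance $\rho$ of its boundary, on either side. Apply
$K\ge3cN/4$ to states with no excitations outside
$\Gamma\cup\partial\Gamma$, and bound the terms with $x\notin\Gamma$ by
Eq.~(\ref{rel}). The result is
$K_\Gamma+M_1N_{\partial\Gamma}\ge3cN_\Gamma/4$, with $M_1=O(\ell^5)$. Choose
$R_0=O(\ell^6)$ so that $\mu=M_1|\partial\Gamma|/R_0^2\le c/4$. Then
\begin{equation}
\kappa=R_0^{-2}\big[K_\Gamma+M_1N_{\partial\Gamma}-(c/2+\mu)N_\Gamma\big]\ge0,
\end{equation}
and the sum of these operators over all positions of $\Gamma$ is $K-cN/2$. Up
to a constant, we have thus brought $W^\dagger{\cal H}W$ to the form
\begin{equation}
H=\frac c2N+\sum_x\kappa_x+\sum_xv_x .
\label{normal}
\end{equation}
All terms have range at most $R=C\ell^6$. The $\kappa_x$ are nonnegative,
annihilate $|0\rangle$, and have norm at most $M=C\ell^3$. The $v_x$ are
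smaller than any power of $1/\ell$.

We next construct a convergent expansion for Eq.~(\ref{normal}). It follows
the strategy of Refs.~\cite{KT,Y}, but we need it for traces and with
time-dependent sources. Set
\begin{equation}
A=50\ln\ell,\quad\theta=\frac{c}{30000\,MR^3},\quad\tau_0=\frac{800A}{c}.
\end{equation}
Divide space into blocks of side $b$, a multiple of $2\ell$ between $A/\theta$
and $2A/\theta$, and take $L$ to be a large multiple of $b$. Divide the
imaginary-time circle of length $\beta$ into five or more slabs of duration
$\tau\in[\tau_0,2\tau_0]$. A cell $\omega$ is one block during one slab. We
allow the $v_x$ to be non-Hermitian and to vary from slab to slab, subject
only to $\|v_x\|\le\epsilon=\ell^{-6000}$.

Multiply the terms $\kappa_x$ and $v_x$ of each cell by $s_\omega\in[0,1]$. At
the end of the cell insert $1-Q_B+s_\omega Q_B$, where $B$ is its block. The
trace $Z(s)$ of the resulting evolution is the partition function $Z$ at
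$s=1$, and it equals 1 at $s=0$. By inclusion and exclusion,
\begin{equation}
Z=\sum_{\cal C}\zeta({\cal C}),\quad
\zeta({\cal C})=\Big[\prod_{\omega\in{\cal C}}\int_0^1\!ds_\omega\,
\frac{\partial}{\partial s_\omega}\Big]Z(s),
\end{equation}
where $s=0$ outside the set of cells ${\cal C}$. A cell affects only the
adjacent blocks in its own slab, and its own block in the next slab.
Everything else is in the state $|0\rangle$. Call two cells connected if they
are within two steps in every direction. Then $\zeta$ factorizes over the
connected components of ${\cal C}$.

Each derivative inserts one operator at a time $t_\omega$ in its cell: a
$\kappa_x$, a $v_x$, or the projector $Q_B$. The $v_x$ are small. The other
insertions are not, but they require an excitation to be present, and we show
with exponential weights \cite{CT} that this is costly. Let $d_\omega$ be the
distance from the block of $\omega$, enlarged by $R$, to the nearest excited
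plaquette. For $t_\omega-\tau_0\le t\le t_\omega$ put
\begin{equation}
w_\omega(t)=\max\{0,\;A-\theta d_\omega-A(t_\omega-t)/\tau_0\},
\end{equation}
and put $w_\omega=0$ at other times. Let $w=\sum_\omega w_\omega$. Conjugating
the evolution by $e^{w(t)}$ leaves the trace unchanged and, between
insertions, replaces $H$ by $e^wHe^{-w}-\dot w$.

At any time at most 100 of the $w_\omega$ depend on the sites of a given
$B(x,R)$. This has three consequences. First, $\dot w\le cN/8$, because
$w_\omega>0$ requires an excitation within two blocks of $\omega$. Second,
among configurations that agree outside $B(x,R)$ and are nonempty inside it,
$w$ varies by at most $200R\theta$. Thus $e^w\kappa_xe^{-w}-\kappa_x$ has norm
at most $400MR\theta$ and is supported in the range of $Q_{B(x,R)}$. The sum
of these corrections has Hermitian part at least $-cN/8$. Third,
$\|e^wv_xe^{-w}\|\le\epsilon e^{100A}$. Since $\kappa_x\ge0$, the new
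generator is $cN/4$, plus an operator with nonnegative Hermitian part, plus
these small $v$ terms.

At time $t_\omega$ the weight $w_\omega$ is dropped, which multiplies the
insertion on the right by $e^{-w_\omega}$. For $\kappa_x$ and $Q_B$ we have
$d_\omega=0$, so this factor is $e^{-A}$. The insertions of one cell therefore
contribute at most
\begin{equation}
\epsilon_1=(2Mb^2\tau+1)e^{-A}+b^2\tau\epsilon e^{100A}.
\end{equation}
Since $b=O(\ell^{21}\ln\ell)$, this tends to zero as $\ell\to\infty$. The $v$
terms in the generator give at most a factor $e$ per cell. By the Trotter
formula and H\"older's inequality, what remains is bounded by
${\rm Tr}\,e^{-\beta cN/4}$ over at most $9|{\cal C}|$ blocks. That trace is
at most $(1+15e^{-200A})^{9b^2|{\cal C}|}\le e^{|{\cal C}|}$. Altogether
\begin{equation}
|\zeta({\cal C})|\le(e^2\epsilon_1)^{|{\cal C}|}.
\label{polymer}
\end{equation}

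Fix $\ell$ large. The theorem of Koteck\'y and Preiss \cite{KP} then shows
that $Z\neq0$ and that $\ln Z$ is an absolutely convergent sum over clusters
of cells. The clusters that contain a given cell and extend $d$ steps from it
have total weight at most $e^{-d/2}$. Each weight is holomorphic in the $v_x$,
and it is independent of $L$ and of the number of slabs unless the cluster
winds around the system. A small complex change of $\lambda$, a small complex
magnetic field, and small local sources can all be included in the $v_x$.

We now turn to the excitation spectrum. On the infinite lattice, $\tilde H$
acts in the space spanned by finite configurations and obeys
Eqs.~(\ref{peierls}) and (\ref{lip}). It is essentially self-adjoint there by
Nelson's commutator theorem, because Eq.~(\ref{rel}) also gives
$\pm i[N,\tilde H]\le CN$. It is the Hamiltonian of the infinite system in its
ground-state representation. Real-time correlation functions on tori converge
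to those of $\tilde H$, and hence so do their spectral measures and their
imaginary-time counterparts.

Locate a nonempty configuration by the lower left corner of its bounding
rectangle. Fourier transformation in this position gives operators
$\tilde H({\bf q})$ on a space independent of ${\bf q}$ and $\lambda$. A term
$g_{x,r}$ connects only configurations that meet $B(x,r)$ and agree outside
it, so it moves the corner by at most $2r$. It follows that
\begin{equation}
\pm[\tilde H({\bf q})-\tilde H({\bf q}')]\le C|{\bf q}-{\bf q}'|\,N .
\label{lipq}
\end{equation}
By Eqs.~(\ref{peierls}), (\ref{lip}) and (\ref{lipq}), the resolvent of
$\tilde H({\bf q})$ is norm continuous in real $({\bf q},\lambda)$, and its
levels are Lipschitz continuous.

To locate the continuum we adapt the geometric method for many-body
Schr\"odinger operators \cite{CFKS}. Tile the plane, or a torus with
$L\ge8D$, by rectangles $\Gamma$ with sides between $D/2$ and $D$. Let
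$H_\Gamma$ be the infinite-lattice $\tilde H$ compressed to configurations
inside $\Gamma$. It is at least $\Delta$ when $S^z_\Gamma\neq0$, and at least
$\Delta_0$ when $\Gamma$ is nonempty. The difference
$\tilde H-\sum H_\Gamma$ involves only terms that cross a boundary. A site can
belong to such a term of radius $r$ only if it is within $2r$ of a boundary.
Averaged over translations of the tiling, the difference is therefore bounded
by $CN/D$, by Eq.~(\ref{rel}).

If the total $S^z$ is nonzero, some rectangle is magnetic. If the
configuration has diameter at least $D$, a second rectangle is nonempty. Let
$F_D$ project on diameters less than $D$. For $S^z\neq0$ we obtain
\begin{equation}
(1+C/D)\,\tilde H\ge\Delta+\Delta_0(1-F_D).
\label{hvz}
\end{equation}
At fixed ${\bf q}$ the projector $F_D$ has finite rank. The min-max principle,
with $D\to\infty$, shows that the continuum starts at or above
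$\Delta+\Delta_0$. It also shows that the number of magnetic levels below
$E_1=\Delta+\Delta_0/2$ is bounded uniformly in ${\bf q}$ and $L$.

We shall also need to compare these levels with those on a torus. Take
$D=\lfloor L/8\rfloor$. Let the angle $\vartheta$ rise linearly from 0 to
$\pi/2$ as the diameter goes from $D/2$ to $D$. A term $g_{x,r}$ changes the
diameter by at most $4r$, so the double commutators of $\tilde H$ with
$\cos\vartheta$ and $\sin\vartheta$ are bounded by $CN/D^2$. Hence
\begin{equation}
(1+C/D^2)\tilde H\ge\cos\vartheta\,\tilde H\cos\vartheta
+\sin\vartheta\,\tilde H\sin\vartheta .
\end{equation}
By Eq.~(\ref{hvz}) the last term exceeds $E_1\sin^2\vartheta$. By min-max, the
levels below $E_1$ agree to $O(L^{-2})$ with those of $F_D\tilde HF_D$, both
on the torus and on the plane. The two compressions differ only through terms
of radius at least $L/8$, which contribute $O(L^{-2})N$. Thus the magnetic
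levels on the torus and on the plane, each capped at $E_1$, differ by
$O(L^{-2})$.

We come to the proof of analyticity. The cluster expansion controls
correlation functions at complex $\lambda$, but its rate of decay in time may
be far smaller than the energy of the triplet. We overcome this by combining
it with the spectral theorem at real $\lambda$. Fix $({\bf q}_0,\lambda_0)$
and $S^z$, and suppose the $n$ lowest levels are separated from the rest of
the spectrum. Every level below the continuum belongs to such a group, and the
separation persists at nearby real points.

Approximate the $n$ eigenvectors by Fourier transforms of vectors
$b_j|0\rangle$, with $b_j$ local. Approximate $Ub_jU^\dagger$ in turn by
strictly local operators $O_j$ carrying the same $S^z$. Let
$\psi_j({\bf q},\lambda)$ be the Fourier transform of the part of
$U^\dagger O_jU|0\rangle$ orthogonal to $|0\rangle$. These vectors are
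continuous in $({\bf q},\lambda)$, and near $({\bf q}_0,\lambda_0)$ their
projections span the $n$ levels. We choose $\ell$ after the $O_j$, so that the
$W^\dagger O_jW$ have range at most $R$.

Add a source for $O_j$ at the origin in slab 0, and one for $O_i^\dagger$ at
$x$ in slab $k+1$. Differentiate $\ln Z$ in both sources, let $\beta$ and then
$L$ tend to infinity, and Fourier transform in $x$. Only clusters containing
both sources contribute. The result is an $n\times n$ matrix $G(k)$ that is
holomorphic, and bounded uniformly in $k$, in a complex neighborhood of
$({\bf q}_0,\lambda_0)$. At real points
\begin{equation}
G_{ij}(k)=\langle\psi_i|\,
\Big(\frac{1-e^{-\tau\tilde H}}{\tilde H}\Big)^{2}e^{-k\tau\tilde H}\,
|\psi_j\rangle .
\end{equation}
Hence $G(k)=Y^\dagger e^{-k\tau{\cal E}}Y+O(e^{-k\tau\Delta_n-\delta k})$ for
some $\delta>0$. Here ${\cal E}$ is the diagonal matrix of the levels
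$\Delta_1\le\dots\le\Delta_n$, and $Y$ and $Y^{-1}$ are bounded.

Let $\Sigma$ be the value of ${\rm tr}\,{\cal E}$ at $({\bf q}_0,\lambda_0)$,
and define
\begin{equation}
D_k=e^{k\tau\Sigma}\det G(k),\quad
P_k(z)=\frac{\det[zG(k)-G(k+1)]}{\det G(k)}.
\end{equation}
In a small real neighborhood and for large $k$ we have
$D_k=O(e^{\delta k/8})$ and
\begin{equation}
P_k(z)=\prod_{j=1}^n\big(z-e^{-\tau\Delta_j}\big)+O(e^{-\delta k}).
\label{poly}
\end{equation}
The coefficients of $D_kD_{k-1}(P_k-P_{k-1})$ are holomorphic. They are
$O(e^{2\tau\Sigma k})$ in the complex neighborhood and $O(e^{-3\delta k/4})$
in the real one. The two-constants theorem \cite{ransford} states that a
holomorphic function bounded by $m_1$ on a disk, and by $m_0\le m_1$ on a
segment through or ending at its center, is bounded by
$m_0^{1-\nu}m_1^{\nu}$ near the center. The exponent $\nu$ tends to zero as
the neighborhood shrinks. Applying it to each of the three variables gives
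\begin{equation}
|D_kD_{k-1}(P_k-P_{k-1})|\le Ce^{-\delta k/2}
\label{twoconst}
\end{equation}
in a smaller complex neighborhood that does not depend on $k$.

It remains to keep $D_k$ away from zero. At $({\bf q}_0,\lambda_0)$ it tends
to a limit $2c_1>0$, and the ratio
$r_k=D_{k+1}/D_k=(-1)^ne^{\tau\Sigma}P_k(0)$ tends to 1. Put
$\eta=1-e^{-\delta/8}$. Take $k_1$ large, and shrink the neighborhood so that
$|D_{k_1}|\ge c_1$ and $|r_{k_1}-1|\le\eta/2$ throughout it. Suppose that
$|r_j-1|\le\eta$ for $k_1\le j<k$. Then $|D_j|\ge c_1e^{-\delta j/8}$ for
$k_1\le j\le k$, and Eq.~(\ref{twoconst}) gives
$|P_j-P_{j-1}|\le Ce^{-\delta j/4}$ for $k_1<j\le k$. The constant does not
depend on $k_1$, so for $k_1$ large enough these increments change $r$ by less
than $\eta/2$. Thus $|r_k-1|\le\eta$, and the induction continues.

It follows that $P_k$ converges uniformly, and the polynomial in
Eq.~(\ref{poly}) has holomorphic coefficients. Its simple roots are jointly
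analytic. At fixed ${\bf q}$ all its roots are real for real $\lambda$. Their
Puiseux series then contain no fractional powers, so they can be labeled
analytically through crossings \cite{rellich}.

At $\lambda_0=0$ the lowest triplet is a simple level with $S^z=1$, and the
same argument applies on each torus. The finite-size level is therefore
holomorphic and bounded in a disk independent of $L$. For small real $\lambda$
it converges to $\Delta({\bf q})$. By Vitali's theorem the Taylor coefficients
of $\Delta({\bf q})$ are the large-$L$ limits of the finite-size ones, which
are the coefficients that the linked-cluster method \cite{gelfand} computes.
Under the hypothesis of (1) this function continues to a complex neighborhood
of $[0,\lambda_1]$.

The map (\ref{map}) is the one used by Barvinok \cite{barvinok}. With
$\Lambda=-\ln(1-\sigma)$, it sends the disk $|u|\le(1+\sigma)/2\sigma$ into
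the rectangle
\begin{equation}
\Big|{\rm Re}\frac{\lambda}{\lambda_1}-\frac12\Big|\le\frac12+\frac{\ln2}{\Lambda},
\qquad\Big|{\rm Im}\frac{\lambda}{\lambda_1}\Big|\le\frac{\pi}{2\Lambda}.
\end{equation}
For $\sigma$ near 1 the rectangle lies inside the neighborhood, and the disk
has radius greater than 1. This proves (1). The first $n$ terms in $u$ require
only the first $n$ terms in $\lambda$.

To complete (2), note that $\Delta$ is the minimum over ${\bf q}$ of the
lowest level with $S^z=1$. By Eq.~(\ref{hvz}) this level is below the
continuum near every minimizer. For $\lambda$ near $\lambda_0$ the minimizers
are covered by finitely many closed boxes, in each of which the level is given
by the largest root of an analytic polynomial. The minimum is therefore a
subanalytic function of $\lambda$. A continuous subanalytic function on a
compact interval is analytic except at finitely many points \cite{BM}.

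We now derive the susceptibility. Take $L$ to be a multiple of $b$ of order
$\beta^{k+1}$. In a small complex field, $L^{-2}\ln Z$ differs from its
infinite-volume limit only through clusters that wind around space, and so by
$O(\beta e^{-L/C})$. By Cauchy's estimate it suffices to compute
$\chi_L=\beta\langle(S^z)^2\rangle/4L^2$ on this torus.

By Eq.~(\ref{peierls}), ${\rm Tr}\,e^{-\beta\tilde H}$ lies between 1 and
$(1+15e^{-\beta c})^{L^2}$, so it tends to 1 exponentially fast. At
$\beta_1=(2/c)\ln L$ the same trace is at most $e^{15}$. The states above
$E_1$ therefore contribute at most $CL^4e^{-(\beta-\beta_1)E_1}$ to
${\rm Tr}\,(S^z)^2e^{-\beta\tilde H}$. The integral in Eq.~(\ref{chi}) is at
least $T^2e^{-\Delta/T}/C$ by Lipschitz continuity, so this contribution is
exponentially small in comparison. For the same reason we may replace each
remaining Boltzmann factor by $\max\{0,e^{-\beta E}-e^{-\beta E_1}\}$.
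Replacing the torus levels by those of the plane then makes a relative error
$O(\beta/L^2)$. Replacing the sum over ${\bf q}$ by an integral makes a
relative error $O(\beta/L)$. This proves (3).

Suppose in particular that the spin gap is attained by a single triplet branch
at $n_v$ nondegenerate minima, with Hessian determinant $J$ at each. Then
Eq.~(\ref{chi}) gives
\begin{equation}
\lim_{T\to0}\chi\,e^{\Delta/T}=\frac{n_v}{4\pi\sqrt J}.
\label{amp}
\end{equation}
The function extrapolated in Ref.~\cite{source} then has a finite nonzero
limit. That limit is fixed by the dispersion and provides a further constraint
on the approximants. Where the curvature at a minimum vanishes, the limit is
infinite.

As an illustration take $\gamma=1/2$. According to Table~I of
Ref.~\cite{source}, the ${\bf q}$-dependent part of the dispersion is
\begin{equation}
\frac{\lambda^2}{2}\sum_{\alpha=x,y}(0.15972\cos q_\alpha+0.06667\cos2q_\alpha)
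+O(\lambda^3).
\end{equation}
By (1) the remainder is also $O(\lambda^3)$ after differentiation in ${\bf q}$.
The leading term has nondegenerate minima at $q_\alpha=\pm0.7044\pi$, with
curvature $0.0855\lambda^2$. For all sufficiently small $\lambda>0$ there are
therefore exactly four minima near these points, related by the fourfold
rotation, as anticipated in Ref.~\cite{source}. The limit (\ref{amp}) is
$3.72\,\lambda^{-2}[1+O(\lambda)]$.

In summary, the plaquette series determines the exact triplet energy as long
as the system stays in the plaquette phase and the triplet stays below the
continuum. The same spectrum fixes the exponent and the amplitude of the
low-temperature susceptibility. The proofs use only the finite range of the
couplings, translation and spin-rotation invariance, and a product of singlets
at the starting point. They apply equally to the meta-plaquette expansion
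\cite{neutron}. We have not proved that any particular fitted set of
couplings, such as $\lambda=1$ and $\gamma=1/2$, lies in the corresponding
phase; the evidence for that remains numerical. Nor do our estimates give a
practical value of $\sigma$, or imply that the series in $\lambda$ converges
without a change of variable.

\begin{thebibliography}{99}

\bibitem{KT} T. Kennedy and H. Tasaki, Commun. Math. Phys. {\bf 147}, 431
(1992).

\bibitem{DK} N. Datta and T. Kennedy, J. Stat. Phys. {\bf 108}, 373 (2002).

\bibitem{Yqp} D. A. Yarotsky, arXiv:math-ph/0411042.

\bibitem{Y} D. A. Yarotsky, Commun. Math. Phys. {\bf 261}, 799 (2006).

\bibitem{taniguchi} S. Taniguchi {\it et al.}, J. Phys. Soc. Jpn. {\bf 64},
2758 (1995).

\bibitem{source} M. P. Gelfand, Zheng Weihong, R. R. P. Singh, J. Oitmaa, and
C. J. Hamer, Phys. Rev. Lett. {\bf 77}, 2794 (1996); arXiv:cond-mat/9603025.

\bibitem{neutron} K. Kodama {\it et al.}, J. Phys. Soc. Jpn. {\bf 66}, 793
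(1997); Y. Fukumoto and A. Oguchi, {\it ibid.} {\bf 67}, 697 (1998); Zheng
Weihong, J. Oitmaa, and C. J. Hamer, arXiv:cond-mat/9807249.

\bibitem{BMNS} M. B. Hastings and X.-G. Wen, Phys. Rev. B {\bf 72}, 045141
(2005); S. Bachmann, S. Michalakis, B. Nachtergaele, and R. Sims, Commun.
Math. Phys. {\bf 309}, 835 (2012).

\bibitem{HC} D. Harley and M. Christandl, arXiv:2605.11285.

\bibitem{haegeman} J. Haegeman {\it et al.}, Phys. Rev. Lett. {\bf 111},
080401 (2013).

\bibitem{TTW} M. Troyer, H. Tsunetsugu, and D. W\"urtz, Phys. Rev. B {\bf 50},
13515 (1994).

\bibitem{potts} L. D'Alimonte and L. Gassmann, arXiv:2610.23843.

\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. {\bf 60},
061101 (2019).

\bibitem{BH} S. Bravyi and M. B. Hastings, Commun. Math. Phys. {\bf 307}, 609
(2011).

\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari, and G. H. Low,
arXiv:1801.03922.

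\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).

\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. {\bf 103}, 491
(1986).

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon,
{\it Schr\"odinger Operators} (Springer, Berlin, 1987), Chap.~3.

\bibitem{ransford} T. Ransford, {\it Potential Theory in the Complex Plane}
(Cambridge University Press, Cambridge, 1995).

\bibitem{rellich} F. Rellich, Math. Ann. {\bf 113}, 600 (1937).

\bibitem{gelfand} M. P. Gelfand, Solid State Commun. {\bf 98}, 11 (1996).

\bibitem{barvinok} A. Barvinok, {\it Combinatorics and Complexity of Partition
Functions} (Springer, Cham, 2016).

\bibitem{BM} E. Bierstone and P. D. Milman, Publ. Math. IH\'ES {\bf 67}, 5
(1988).

\end{thebibliography}

\end{document}
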